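\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\hf}{\tfrac12}
\begin{document}

\begin{center}
{\large\bf Ten--dimensional superstrings in the geometrical approach\\
and an (8,8) super--Toda system}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
The type II Green--Schwarz superstring in flat $D=3,4,6,10$ superspace is
reduced to a non--Abelian Toda system with manifest $(D-2,D-2)$ worldsheet
supersymmetry, and to constrained super--WZNW equations. The nonlinear
constraint known from $D=3$ is shown to be obstructed in $D=6$ and $D=10$, and
a constraint which replaces it is found.

\bigskip\bigskip
In the geometrical approach to superstrings \cite{bpstv} the
$\kappa$--symmetry is realized by superdiffeomorphisms of the worldsheet
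\cite{stv}, and the equations of motion become Maurer--Cartan equations for a
moving frame. For the $N=2$, $D=3$ Green--Schwarz superstring this leads to a
super--Liouville system with spontaneously broken supersymmetry \cite{bsv}. The
same system follows from the $SL(2,{\bf R})$ super--WZNW model when a composite
bosonic current $J$ is set equal to one \cite{st}. In his account of these
results Sorokin \cite{s} pointed to higher dimensions as a next step.

Several parts of this step have been made. The bosonic string was reduced in
any dimension in \cite{zh}, and the resulting equations were solved in
\cite{biku}. Kapustnikov \cite{k} proposed and solved a (2,2) extension of the
complex Liouville equation for the $N=2$, $D=4$ superstring. The constraint of
\cite{st} was carried over to (1,1) Toda models on other algebras in
\cite{top}. Superstrings in anti--de Sitter backgrounds have been reduced in
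components \cite{gt}. For $D=6$ and $D=10$ the geometrical equations are known
\cite{bpstv,b}, but to our knowledge no superfield counterpart of the system of
\cite{bsv,st,s} has been found.

Here we construct it, for all four dimensions at once and for both type IIA and
type IIB. With $n=D-2$, the results are the following.

\smallskip\noindent
i) The constraint $J\cdot J=1$, copied from $D=3$, is not an admissible gauge
in $D=6$ and $D=10$. In $D=10$ it leaves only a finite--dimensional family of
bosonic motions.

\smallskip\noindent
ii) Adding a certain fermionic bilinear to $J\cdot J$ gives a superconformal
density $W$, and the gauge $W=1$ can always be reached. The superstring is then
equivalent to an $(n,n)$ super--Toda system, whose general solution we give, and
to constrained super--WZNW equations.

\smallskip\noindent
iii) This system amounts to a bosonic Toda system and $n+n$ free chiral
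fermions. All $2n$ worldsheet supersymmetries are spontaneously broken, and the
free fermions are derivatives of the Goldstone fields.

\smallskip
All statements are classical and local on the worldsheet, and concern generic
solutions in a sense specified below. Superfields are smooth and take values in
a finitely generated Grassmann algebra of parameters. The body of a superfield
is what remains when all nilpotent quantities are dropped. Factors of $i$ are
absorbed in the conventions.

\bigskip
Let us begin with the embedding equations. In the superconformal gauge the
worldsheet has coordinates $(z,\eta_a,\bar z,\bar\eta_a)$, $a=1,\dots,n$, and
covariant derivatives
\begin{equation}\label{D}
D_a=\frac{\pa}{\pa\eta_a}+\eta_a\pa,\qquad
\{D_a,D_b\}=2\delta_{ab}\pa,\qquad
\{\bar D_a,\bar D_b\}=2\delta_{ab}\bpa,\qquad \{D_a,\bar D_b\}=0 .
\end{equation}
A superfield annihilated by $\bar D_a$ is called chiral. We shall use the
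Poincar\'e lemma in the following form: if $D_a\phi_b+D_b\phi_a$ is
proportional to $\delta_{ab}$, then $\phi_a=D_a\phi$ for some $\phi$.

Target space spinors are described in the usual way by the division algebra
${\bf R},{\bf C},{\bf H}$ or ${\bf O}$ of dimension $n$ \cite{kt}. Let
$\sigma^i$, $i=1,\dots,n$, be the real matrices of left multiplication by its
units, with $\sigma^1=1$, and put $\hat x=x^i\sigma^i$. For a unit
$t\in{\bf R}^n$ the vectors $\sigma^it$ form an orthonormal basis, and so do
the vectors $\sigma^{iT}t$. Thus
\begin{equation}\label{F}
\hat x\hat x^T=x\cdot x,\qquad
(\sigma^it)_a(\sigma^it)_b=\delta_{ab}\,t\cdot t .
\end{equation}
A vector is written as $(x^+,x^-,x^i)$, with the scalar product
$x\cdot y=x^iy^i-\hf(x^+y^-+x^-y^+)$. We put $\ell=(1,0,0)$ and
$\bar\ell=(0,1,0)$. A spinor is a pair
$v=(s,t)\in\cS_+\oplus\cS_-={\bf R}^n\oplus{\bf R}^n$, and the Dirac matrices
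are encoded in
\begin{equation}\label{gam}
\gamma(v,v')=\Big(s\cdot s',\;t\cdot t',\;
\hf\big[s\cdot\sigma^it'+(\sigma^it)\cdot s'\big]\Big).
\end{equation}
By \p{F}, $\gamma(v,v)$ is null for commuting $v$, and hence
$\gamma(v,v)\cdot\gamma(v,v')=0$. The Lorentz algebra is generated by the null
rotations
\begin{equation}\label{EF}
E(x)(s,t)=(0,\hat x^Ts),\qquad F(x)(s,t)=(\hat xt,0).
\end{equation}
They have grades $-1$ and $+1$ and generate Abelian groups $N_-$ and $N_+$.

Let $G=Spin(1,D-1)$ for $D=3,4,10$. For $D=6$ let $G=Spin(1,5)\times SU(2)$,
where the R--symmetry $SU(2)$ acts by right multiplication by unit quaternions.
Let $G_0\subset G$ be the subgroup preserving $\cS_+$ and $\cS_-$. In all four
cases it acts on $\cS_+$ by all dilations and proper rotations. The kernel $K$
of this action is finite, except for $D=6$, where it has an $SU(2)$ factor. If
$e_a$ is the standard basis of $\cS_+$, then
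$\gamma(e_a,e_b)=\delta_{ab}\ell$, and the stabilizer of all $e_a$ in $G$ is
$KN_+$.

The second spinor coordinate $\bar\Theta$ belongs to a module built in the same
way from $\sigma^i$ (type IIB) or from $\sigma^{iT}$ (type IIA). We denote its
bilinear map by $\bar\gamma$, and the standard basis of its lower half by
$\bar e_a$. Every left--moving formula below has a right--moving mirror image,
obtained by exchanging barred and unbarred quantities together with
$+\leftrightarrow-$ and $E\leftrightarrow F$. It is therefore enough to give
the proofs for the left movers.

The superstring is described by the geometrodynamical condition and the
chirality of the spinor coordinates:
\begin{equation}\label{emb}
D_aX=\gamma(D_a\Theta,\Theta),\qquad
\bar D_aX=\bar\gamma(\bar D_a\bar\Theta,\bar\Theta),\qquad
\bar D_a\Theta=0=D_a\bar\Theta .
\end{equation}
It follows that $X=X_L+X_R$ with $X_L$ chiral and $X_R$ antichiral. The gauge
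symmetries of \p{emb} are the superconformal transformations. These are the
changes of $(z,\eta)$ which preserve the span of the $D_a$, that is, which
rescale the form $\alpha=dz-d\eta\cdot\eta$, and their mirror images.

Put $\lambda_a=D_a\Theta$, $\xi=\pa\Theta$ and $\Pi=\pa X-\gamma(\xi,\Theta)$.
Eqs.~\p{D} and \p{emb} give
\begin{equation}\label{id}
\gamma(\lambda_a,\lambda_b)=\delta_{ab}\Pi,\qquad
D_a\lambda_b+D_b\lambda_a=2\delta_{ab}\xi,\qquad
D_a\Pi=2\gamma(\lambda_a,\xi).
\end{equation}
The first of these relations implies
\begin{equation}\label{null}
\Pi\cdot\Pi=0,\qquad \Pi\cdot\gamma(v,\lambda_a)=0\quad\hbox{for all }v .
\end{equation}
We call a solution {\it generic} if $\Pi\cdot\bar\Pi$, $(\pa\Pi)^2$ and
$(\bpa\bar\Pi)^2$ have nonzero bodies. This means that the induced metric is
nondegenerate and that neither diagonal component of the second fundamental
form vanishes.

After a constant Lorentz transformation we may assume $\Pi^+>0$. Write
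$\lambda_a=(s_a,t_a)$ and $Z^i=\Pi^i/\Pi^+$. Then \p{id} gives
$s_a\cdot s_b=\delta_{ab}\Pi^+$ and $s_a\cdot\sigma^it_a=\Pi^i$ (no sum over
$a$), so that $t_a=\hat Z^Ts_a$. We fix the orientation of the $\eta_a$ by
requiring the basis $s_a$ to be positive. Then
\begin{equation}\label{fr}
\lambda_a=g\,e_a,\qquad g=e^{E(Z)}h,\qquad h\in G_0 ,
\end{equation}
with a chiral frame $g$, which is unique up to right multiplication by $KN_+$.

We shall also need the light--cone gauge (cf.\ \cite{dghs}). The $+$ component
of \p{emb} says that $X_L^+$ and the upper half of $\Theta$ are superconformal
coordinates. If we take them for $(z,\eta)$, then $\Theta=(\eta,\theta)$ and
$h=1$. In terms of $Y^i=X_L^i+\hf\eta\cdot\sigma^i\theta$ the remaining
equations read
\begin{equation}\label{lc}
D_aY^i=(\sigma^i\theta)_a,\qquad D_a\theta=\hat Z^Te_a,\qquad Z=\pa Y ,
\end{equation}
and $X_L^-$ is determined up to a constant. By \p{F} the right hand sides of
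\p{lc} define transformations which close on the algebra \p{D}. Hence \p{lc}
has exactly one solution for arbitrary leading components $Y|(z)$ and
$\theta|(z)$. These are the $n+n$ left--moving light--cone fields of the
Green--Schwarz superstring \cite{gs}. So Eqs.~\p{emb}, modulo superconformal
transformations, describe precisely its classical solutions.

\bigskip
We now pass to Lorentz invariant variables, by the method familiar from Toda
theory \cite{toda}. Let $\bar g$ be the right--moving frame,
$\bar\lambda_a=\bar g\bar e_a$, and let $\cG=\bar g^{-1}g$. Since
$(\cG\ell)\cdot\bar\ell=\Pi\cdot\bar\Pi\neq0$, there is a unique Gauss
decomposition
\begin{equation}\label{gauss}
\cG=\bar r\,B\,r,\qquad \bar r\in N_-,\quad B\in G_0,\quad r\in N_+ .
\end{equation}
The mirror image of $B$ is $B^{-1}$. The frame $u=gr^{-1}=\bar g\bar rB$ is
adapted to both sectors: $\lambda_a=ue_a$ and $\bar\lambda_a=uB^{-1}\bar e_a$.
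Computing the Cartan form $A=u^{-1}du$ from the two expressions for $u$ and
comparing grades, we get
\begin{equation}\label{A}
A_a=\Gamma_a+\Psi_a,\qquad \bar A_a=B^{-1}\bar\Psi_aB,\qquad
\Gamma_a=B^{-1}D_aB .
\end{equation}
Here $\Psi_a$ is the grade $-1$ part of $g^{-1}D_ag$, and $\bar\Psi_a$ is the
grade $+1$ part of $\bar g^{-1}\bar D_a\bar g$.

Write $u^{-1}\xi=(\chi,\psi)$. The second relation in \p{id} becomes
$A_ae_b+A_be_a=2\delta_{ab}(\chi,\psi)$. By \p{F} its lower half is equivalent
to
\begin{equation}\label{Psi}
\Psi_a=E(x_a),\qquad x_a^i=(\sigma^i\psi)_a .
\end{equation}
Its upper half and the Maurer--Cartan equations give the system
\begin{gather}
\bar D_a\psi=0,\label{t1}\\
\bar D_b\Gamma_a+\{\Psi_a,B^{-1}\bar\Psi_bB\}=0,\label{t2}\\
\Gamma_ae_b+\Gamma_be_a=2\delta_{ab}\,\chi,\label{t3}\\
D_a\Psi_b+D_b\Psi_a+\{\Gamma_a,\Psi_b\}+\{\Gamma_b,\Psi_a\}
=2\delta_{ab}\,E(J),\label{t4}
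\end{gather}
to which the mirror images of \p{t1}, \p{t3} and \p{t4} are always understood
to be added. The unknowns are $B$, $\psi$ and $\bar\psi$. The traces of \p{t3}
and \p{t4} define $\chi$ and the chiral vector $J^i$, and the traceless parts
are constraints. The vector component of the Cartan form is
$A_z=B^{-1}\pa B+E(J)$. Since $\Pi=u\ell$, this gives
\begin{equation}\label{JJ}
J\cdot J=(\pa\Pi)^2 .
\end{equation}

No information has been lost. Given a solution of \p{t1}--\p{t4}, define $A$ by
\p{A} and \p{Psi}. The derivatives $D_a+A_a$ and $\bar D_a+\bar A_a$ obey the
algebra \p{D}. Indeed, the mixed relation is \p{t2} together with \p{t1} and
its mirror image. The unbarred relation is \p{t4}, and the barred one is the
mirror image of \p{t4} after a gauge transformation by $B^{-1}$. The vector
derivatives are squares of the spinor ones, so $A$ is flat. Thus $A=u^{-1}du$,
where $u$ is unique up to a constant element of $G$.

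The spinors $\lambda_a=ue_a$ are chiral, because $\bar A_be_a=0$. By \p{Psi}
and \p{t3}, $D_a\lambda_b+D_b\lambda_a$ is proportional to $\delta_{ab}$, so
$\lambda_a=D_a\Theta$. Since $\gamma(\lambda_a,\lambda_b)=\delta_{ab}u\ell$,
the Poincar\'e lemma applies also to $\gamma(\lambda_a,\Theta)$ and gives
$X_L$. The integration constants form a target space supertranslation. Finally,
take for $g$ the value of $u$ at $\bar z=\bar\eta=0$, and for $\bar g$ the
value of $uB^{-1}$ at $z=\eta=0$. Then $g^{-1}u\in N_+$ and
$\bar g^{-1}uB^{-1}\in N_-$, so \p{gauss} returns the $B$ we started from.

Hence generic solutions of \p{emb}, modulo $G$ and supertranslations,
correspond one to one to solutions of \p{t1}--\p{t4} with $J,\bar J$ of nonzero
body, modulo the (anti)chiral transformations
\begin{equation}\label{K}
B\to\bar k^{-1}Bk,\qquad \psi\to k^{-1}\psi,\qquad
\bar\psi\to\bar k^{-1}\bar\psi,\qquad k\in K,\quad\bar k\in\bar K .
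\end{equation}

\bigskip
The system \p{t1}--\p{t4} still contains the superconformal gauge modes, which
are $2^n$ functions in each sector. In $D=3$ they are removed by the constraint
$J=1$ \cite{st,s}, and one would expect $J\cdot J=1$ to do the same in general.
Let us show that it does not.

The body of $X_L$ is a null curve $x(t)$. We parametrize it by the
pseudo--arclength (see e.g.\ \cite{nr}), so that its tangent $\pi=x'$ satisfies
$\pi'\cdot\pi'=1$.

\medskip\noindent
{\it If a generic solution satisfies $J\cdot J=1$ in some superconformal
coordinates, then $\pi''\cdot\pi''=0$ for $D=6$, and $\pi'''=0$ for $D=10$.}

\medskip
To prove this, note first that the derivative $\tilde\pa$ of any superconformal
coordinate system preserves the span of the $D_a$. This forces
\begin{equation}\label{Kf}
\tilde\pa=f\pa+\hf f_aD_a,\qquad f_a=D_af,\qquad \tilde\Pi=f\,\Pi ,
\end{equation}
where $f$ is an even superfield with positive body. Take $(z,\eta)$ to be
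light--cone coordinates, in which $\Pi=(1,Z\cdot Z,Z)$. By \p{JJ} the condition
$\tilde J\cdot\tilde J=1$ becomes
\begin{equation}\label{naive}
f^2\,V\cdot V=1,\qquad V=f\pa Z+\hf f_aD_aZ .
\end{equation}
We set the nilpotent parameters to zero but keep $\eta$. Then $\psi=\pa\theta$
vanishes at $\eta=0$, and $f=f^{(0)}+f^{(2)}+f^{(4)}+\dots$, where the
superscript is the degree in $\eta$.

By \p{lc}, $D_aZ^i=(\sigma^i\psi)_a$ and $D_a\psi=\pa\hat Z^Te_a$. The operator
$\eta_aD_a$ counts the degree. With $p(z)=\pa Z|$ and the antisymmetric matrix
$M^{ij}=\eta\cdot\sigma^i\sigma^{jT}\eta$ we therefore find
\begin{equation}\label{exp}
\pa Z=p+\hf Mp'+\tfrac1{24}M^2p''+O(\eta^6),\qquad
p\cdot D_aZ=p^2\eta_a+O(\eta^3).
\end{equation}
We also have $(\pa f^{(m)}/\pa\eta_a)\,\eta_a=-mf^{(m)}$ and $\eta\cdot\eta=0$.
These give $V^{(0)}=f^{(0)}p$ and $p\cdot V^{(2)}=\hf f^{(0)}\,p\cdot Mp'$. So
in degrees zero and two Eq.~\p{naive} has the unique solution
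$$
f^{(0)}=(p^2)^{-1/4},\qquad f^{(2)}=-f^{(0)}\,\frac{p\cdot Mp'}{2p^2}.
$$
Now consider a point at which $p^2=1$ and $p'=0$. There $f^{(0)}=1$,
$\pa f^{(0)}=0$ and $f^{(2)}=0$. Consequently $V^{(2)}=0$ and
$$
p\cdot V^{(4)}=f^{(4)}-2f^{(4)}+\tfrac1{24}\,p\cdot M^2p'' .
$$
The quartic part of $f^2V\cdot V$ at this point is
\begin{equation}\label{obs}
2f^{(4)}+2p\cdot V^{(4)}=\tfrac1{12}\,p\cdot M^2p'' .
\end{equation}
The unknown $f^{(4)}$ has dropped out, and \p{naive} requires
$p\cdot M^2p''=0$.

Any point of the curve, say $t=0$, can be brought to this form. Put
$k=\pi''\cdot\pi''$. Differentiating $\pi^2=0$ and $\pi'^2=1$ gives
$$
\pi\cdot\pi''=-1,\qquad \pi\cdot\pi'''=0,\qquad \pi'\cdot\pi'''=-k,\qquad
\pi''\cdot\pi'''=\hf k' .
$$
The vector $\pi''+\hf k\pi$ is null, so we can choose the Lorentz frame in
which $\pi=\ell$ and $\pi''+\hf k\pi=2\bar\ell$ at $t=0$. Then $\pi'=e$ is a
transverse unit vector, and the transverse part of $\pi'''$ is $k_\perp-ke$
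with $k_\perp\cdot e=0$. Thus
$$
\pi^+=1-\tfrac14kt^2+O(t^3),\qquad
\pi^i=te^i+\tfrac16t^3(k_\perp-ke)^i+O(t^4).
$$
Since $dz=\pi^+dt$ and $Z|=\pi^i/\pi^+$, we get
$Z|=ze+\frac16z^3(ke+k_\perp)+O(z^4)$. That is, $p=e$, $p'=0$ and
$p''=ke+k_\perp$.

It remains to study $x\cdot M^2y$. This is a $Spin(n)$ equivariant map from
symmetric tensors to four--forms on $\cS_+$. It is nonzero for $n=4,8$. Indeed,
$(M^2)^{11}=-\sum_{i>1}(\eta\cdot\sigma^i\eta)^2$, and when $\eta$ is
restricted to the quaternions this sum consists of three equal nonzero
multiples of the volume form.

For $n=4$ the four--forms make up a singlet. So $x\cdot M^2y$ is a nonzero
multiple of $x\cdot y$, and \p{obs} vanishes only if $k=0$. For $n=8$ there is
no invariant four--form, because $Spin(8)$ acts on $\cS_+$ as the whole
$SO(8)$. The map then kills the trace and is injective on the irreducible space
of traceless tensors. The symmetrized product of $e$ and $p''$ has rank at most
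two, so it is a pure trace only if $p''=0$. Thus $k=0$ and $k_\perp=0$ at every
point. It follows that $\pi'''=c\pi$, with $c=-\pi''\cdot\pi'''=-\hf k'=0$.
This completes the proof.

In $D=10$, therefore, the constraints $J\cdot J=1=\bar J\cdot\bar J$ force the
bosonic worldsheet to be the sum of two null cubics. In $D=6$ they remove one
of the four transverse modes. For example, the rigidly rotating string is built
from two null helices with $k\neq0$, and it is excluded in both dimensions. For
$D=3,4$ there are no quartic terms in $\eta$, which is why this obstruction is
not seen there.

\bigskip
The reason for the obstruction is that $J\cdot J$ does not transform
homogeneously. Consider instead the chiral superfield
\begin{equation}\label{W}
W=(\pa\Pi)^2-2\,\Pi\cdot\gamma(\xi,\pa\xi)
=J\cdot J+\psi\cdot\big(\pa\psi+B^{-1}\pa B\,\psi+\hat J^T\chi\big).
\end{equation}
The second expression follows from $\xi=u(\chi,\psi)$, $\Pi=u\ell$ and the form
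of $A_z$. (A related $\kappa$--invariant completion of the extrinsic curvature,
for the massive superparticle, was given in \cite{git}.)

\medskip\noindent
{\it Under every superconformal transformation $\tilde W=f^4W$. Every generic
solution can be brought to the gauge $W=1$.}

\medskip
Put $\gamma_a=\gamma(\lambda_a,\xi)$. From \p{Kf} and \p{id} we have
$\tilde\xi=f\xi+\hf f_a\lambda_a$ and
\begin{align*}
\tilde\pa\tilde\Pi&=(\tilde\pa f)\Pi+f^2\pa\Pi+ff_a\gamma_a,\\
\tilde\pa\tilde\xi&=(\tilde\pa f)\xi+f^2\pa\xi+ff_a\pa\lambda_a
+\tfrac14f_af_bD_b\lambda_a+\hf(\tilde\pa f_a)\lambda_a .
\end{align*}
Apply $\pa$ and $D_b$ to the second relation in \p{null} at constant $v$, and
then substitute $\xi$ for $v$. This gives
$$
\Pi\cdot\gamma(\xi,\pa\lambda_a)=-\gamma_a\cdot\pa\Pi,\qquad
\Pi\cdot\gamma(\xi,D_b\lambda_a)=-2\gamma_a\cdot\gamma_b .
$$
Using also \p{null} and $\gamma(\xi,\xi)=0$, we obtain
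\begin{align*}
(\tilde\pa\tilde\Pi)^2&=f^4(\pa\Pi)^2+2f^3f_a\gamma_a\cdot\pa\Pi
-f^2f_af_b\,\gamma_a\cdot\gamma_b,\\
\tilde\Pi\cdot\gamma(\tilde\xi,\tilde\pa\tilde\xi)
&=f^4\,\Pi\cdot\gamma(\xi,\pa\xi)+f^3f_a\gamma_a\cdot\pa\Pi
-\hf f^2f_af_b\,\gamma_a\cdot\gamma_b .
\end{align*}
The inhomogeneous terms cancel in \p{W}, which proves the first assertion.

For a generic solution $W$ has positive body, so we may put $f=W^{-1/4}$. We
must show that the vector field \p{Kf} with this $f$ comes from a
superconformal coordinate system. It preserves the form $\alpha/f$ and has unit
contraction with it. Take as coordinates its flow time $\tau$ from a slice
$z={\rm const}$ and the $\eta_a$ on that slice. Then
$\alpha/f=d\tau+\beta(\eta)$, where $d\beta$ is nondegenerate with the same
signature as in flat superspace. By the Darboux theorem for supermanifolds
\cite{ko}, an even closed nondegenerate two--form has constant coefficients in
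suitable coordinates. Hence
$\beta=d\varphi(\eta)-d\tilde\eta\cdot\tilde\eta$ for some $\tilde\eta(\eta)$
and $\varphi(\eta)$. The required coordinates are $\tilde z=\tau+\varphi$ and
$\tilde\eta$.

The gauge $W=1$ is preserved exactly by the transformations with
$\tilde\pa=\pa$. They have the form $\tilde z=z+\varphi(\eta)$,
$\tilde\eta=\tilde\eta(\eta)$, and form a supergroup ${\cal P}$ of finite
dimension, which contains the $n$ rigid supersymmetries. Combining this with
the correspondence stated before \p{K}, we arrive at the main result.

\medskip\noindent
{\it In $D=3,4,6,10$, generic solutions of the type II Green--Schwarz
superstring, modulo $G$ and supertranslations, are locally in one--to--one
correspondence with solutions of the $(n,n)$ super--Toda system
\p{t1}--\p{t4} subject to
\begin{equation}\label{t5}
J\cdot J+\psi\cdot\big(\pa\psi+B^{-1}\pa B\,\psi+\hat J^T\chi\big)=1
\end{equation}
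and its mirror image, modulo \p{K} and the finite--dimensional supergroup
${\cal P}\times\bar{\cal P}$.}

\medskip
The general solution can now be written down. Take arbitrary leading components
for \p{lc} and its mirror image, subject only to genericity. Then
$g=e^{E(Z)}$ and $\bar g=e^{F(\bar Z)}$, and the decomposition \p{gauss} on
$\cS_+\oplus\cS_-$ gives
\begin{equation}\label{sol}
B=\begin{pmatrix}1-\hat{\bar Z}\hat Z^T&0\\
0&(1-\hat Z^T\hat{\bar Z})^{-1}\end{pmatrix},\qquad
\psi=\pa\theta,\qquad W=(\pa Z)^2+\pa\theta\cdot\pa^2\theta .
\end{equation}
Apply the superconformal transformation with $f=W^{-1/4}$ and its mirror image.
If $\tilde D_a=c_{ab}D_b$, this replaces $g$ by $gh$, where $h\in G_0$ is
chosen so that $he_a=c_{ab}e_b$. Then $B$ becomes $\bar h^{-1}Bh$. By the
result above, all solutions of \p{t1}--\p{t4}, \p{t5} are obtained in this way.

Let us check that the known system is recovered for $D=3$. Here
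$B={\rm diag}(e^{-\Phi},e^{\Phi})$ up to a sign, $\chi=-D\Phi$, and
Eqs.~\p{t2}, \p{t4} read
$$
\bar DD\Phi=e^{2\Phi}\bar\psi\psi,\qquad J=D\psi+2D\Phi\,\psi .
$$
With $J=\bar J=1$ these are the equations of \cite{st,s}. Any solution with
$J>0$ can be written as $\Phi=\Phi_0-\log\rho$, $\psi=\rho^2\psi_0$, where
$\rho=J^{1/2}$ is chiral and $J_0=1$. Put $q=\psi_0\pa\psi_0$. Applying
$\psi_0D$ to $J_0=1$ gives $D\Phi_0\,\psi_0=-\hf q$. Then \p{t5} becomes a
linear equation for $y=\rho^4$:
$$
(1+\hf q)\,y+\tfrac14\psi_0Dy=1 .
$$
It is solved by $y=1-\frac25q$. This solution is unique, since the homogeneous
equation implies $\psi_0y=0$, hence $\psi_0Dy=y\,D\psi_0$, and hence $y=0$.
Treating the right movers in the same way, we see that in the sector
$J,\bar J>0$ our system goes over into that of \cite{st,s} under the local and
locally invertible redefinition
\begin{equation}\label{red}
\psi=\psi_0,\qquad\bar\psi=\bar\psi_0,\qquad
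\Phi=\Phi_0+\tfrac1{10}\big(\psi\pa\psi+\bar\psi\bpa\bar\psi\big).
\end{equation}

\bigskip
We turn to the component content of the system. The lower half of the identity
$D_a\xi=\pa\lambda_a$ is
\begin{equation}\label{gold}
D_a\psi+\Gamma_a\psi+\Psi_a\chi=\hat J^Te_a .
\end{equation}
The matrix $\hat J$ is invertible. So no supersymmetry leaves $\psi$ invariant,
and every solution breaks all $2n$ of them. For the same reason the equation
$\psi=0$ can be solved for $\eta$, and it defines a curve $\Sigma$ in the
chiral superspace. This curve does not depend on the coordinates, because
$\psi=0$ means that $\xi$ lies in the span of the $\lambda_a$.

Let $(x(t),\zeta(t))$ be the restriction of $(X_L,\Theta)$ to $\Sigma$, and let
$\pi=x'-\gamma(\zeta',\zeta)$. Then $\pi$ is null, and
\begin{equation}\label{kap}
\pi=g\ell,\qquad \zeta'=g\,\nu,\qquad \nu\in\cS_+ ,
\end{equation}
for a frame $g(t)\in G$. The second condition says that the Dirac matrix of
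$\pi$ annihilates $\zeta'$. It is a Lorentz covariant gauge for the
$\kappa$--symmetry (a different one, based on Lorentz harmonics, was used in
\cite{uv}).

Conversely, every generic curve with the properties \p{kap} comes from a chiral
solution of \p{emb}, which is unique up to superconformal transformations. To
see this, use the light--cone gauge, where the curve lies over $z=x^+(t)$,
$\eta=\zeta^+(t)$ and prescribes there the values of $Y$ and $\theta$. Since
$\zeta^+$ is nilpotent, these values are obtained from $Y|,\theta|$ by the
identity plus a nilpotent linear differential operator. They therefore
determine a unique solution of \p{lc}. The remaining coordinate $x^-$ then
agrees with $X_L^-$ after a choice of the integration constant, because both
are fixed by $\pi^2=0$. On the curve $\zeta'$ is an invertible multiple of
$\xi$ plus a combination of the $\lambda_a$. So \p{kap} gives $\psi=0$, and the
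curve is $\Sigma$.

Choose $t$ so that $\pi'\cdot\pi'=1$, and choose $g$ so that the grade $-1$
part of $g^{-1}g'$ is $E(e)$ for a fixed unit vector $e$. (In $D=3$ both signs
of $e$ have to be considered.) The remaining freedom consists of shifts of $t$
and right multiplications of $g$ by $CN_+$, where $C\subset G_0$ is the
stabilizer of $\ell$ and $e$. Up to finite groups $C$ is $Spin(n-1)$, times the
R--symmetry in $D=6$. Do the same for the right movers, and let $b(t,\bar t)$
be the $G_0$ factor in the Gauss decomposition of $\bar g^{-1}g$. As in \p{A},
the Cartan form has components $b^{-1}\pa_tb+E(e)$ and $b^{-1}F(\bar e)b$, and
we find
\begin{equation}\label{comp}
\pa_{\bar t}\big(b^{-1}\pa_tb\big)=\big[E(e),\,b^{-1}F(\bar e)\,b\big],\qquad
\pa_{\bar t}\nu=0=\pa_t\bar\nu .
\end{equation}
Conversely, a solution of \p{comp} makes this connection flat and so gives a
frame $u$. Then $\pi=u\ell$ and $\zeta'=u\nu$ do not depend on $\bar t$, and
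they determine the curve by quadratures. The field $b$ is recovered from the
two curves by the argument used above for $B$. We have proved:

\medskip\noindent
{\it The solutions of the super--Toda system, modulo \p{K} and
${\cal P}\times\bar{\cal P}$, correspond one to one to the solutions of
\p{comp}, modulo shifts of $t,\bar t$ and the (anti)chiral transformations
$b\to\bar c^{-1}bc$, $\nu\to c^{-1}\nu$, $\bar\nu\to\bar c^{-1}\bar\nu$ with
$c\in C$, $\bar c\in\bar C$.}

\medskip
The first equation in \p{comp} is the bosonic system of \cite{zh,biku} with its
chiral vectors gauged to constants. The fermions decouple from it to all
orders, as they do in $D=3$.

To identify the fermions, work in the gauge $W=1$ and write $\Sigma$ as
$\eta=\vartheta(t)$. Rigid supersymmetry shifts $\vartheta$ by a constant, so
$\vartheta$ is the Goldstone field \cite{va}. On $\Sigma$ we have $J\cdot J=1$,
$\xi=\chi_a\lambda_a$ and $D_a\Pi=2\chi_a\Pi$. It follows that
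$d/dt=\pa+\vartheta_a'D_a$. Differentiating \p{W} and using \p{null}, we find
on $\Sigma$
$$
0=D_aW=4\,\pa\Pi\cdot\gamma(\pa\lambda_a,\xi)
+6\,\pa\Pi\cdot\gamma(\lambda_a,\pa\xi)=5\chi_a+3(\hat J\pa\psi)_a .
$$
On the other hand, $d\psi/dt=0$ and \p{gold} give
$\hat J\pa\psi=-\vartheta'$. Hence $\chi=\frac35\vartheta'$, and
\begin{equation}\label{85}
\zeta'=\xi+\vartheta_a'\lambda_a=\tfrac85\,\vartheta'_a\lambda_a .
\end{equation}
This relation is exact and has the same coefficient in all four dimensions.
Comparing it with \p{kap}, we see that $\nu$ is $\frac85\vartheta'$ up to a
rotation of the frame. The Goldstone fields thus carry all the fermionic
degrees of freedom of the string.

\bigskip
The connection with the super--WZNW model is now short to establish. The
superfield $\cG=\bar g^{-1}g$ satisfies the $(n,n)$ super--WZNW equations
\begin{equation}\label{wz}
\bar D_b\,\omega_a=0,\qquad \omega_a=\cG^{-1}D_a\cG=g^{-1}D_ag .
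\end{equation}
Conversely, for any solution of \p{wz} the chiral flat current $\omega_a$
defines a chiral $g$, and $\cG g^{-1}$ is antichiral. The bosonic current
$\omega_z=g^{-1}\pa g$ is composite: $\omega_z=D_1\omega_1+\omega_1\omega_1$.
Let $E(J)$ and $\omega^{0}_z$ be its parts of grades $-1$ and $0$. We impose
\begin{equation}\label{wzc}
\omega_ae_b+\omega_be_a=2\delta_{ab}\,(\chi_g,\psi),\qquad
J\cdot J+\psi\cdot\big(\pa\psi+\omega^0_z\psi+\hat J^T\chi_g\big)=1 ,
\end{equation}
together with the mirror constraints on
$\bar\omega_a=\cG\bar D_a\cG^{-1}$. The trace of the first relation defines
$\chi_g$ and $\psi$.

The first constraint is linear in the currents and is empty for $D=3$. It says
exactly that $ge_a=D_a\Theta$ for some $\Theta$, and $X_L$ then follows from
the Poincar\'e lemma as before. The second constraint is $W=1$ written in the
frame $g$. Both are invariant under right multiplication of $g$ by a chiral
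element of $KN_+$, which changes neither $\Theta$ nor $X_L$. Therefore the
solutions of \p{wz}, \p{wzc} which admit the decomposition \p{gauss}, taken
modulo these transformations and their mirror images, are exactly the solutions
of the super--Toda system modulo \p{K}. For $D=10$ this is a reduction of the
(8,8) super--WZNW equations on $Spin(1,9)$.

\bigskip
In summary, the relation between the Green--Schwarz superstring, a super--Toda
system and constrained super--WZNW equations holds in all the dimensions in
which the classical superstring exists. Above $D=4$ the constraint of
\cite{st,s} cannot be kept, and it is replaced by the normalization of the
density \p{W}. In $D=3$ the two constraints are related by \p{red}.

The results concern equations of motion and their local solutions. We have not
constructed a superfield action for \p{wz}, \p{wzc}; a gauged action was left
as an open problem already for $D=3$ in \cite{st}. We have also not treated the
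points where genericity fails, the periodicity conditions of the closed string,
or curved backgrounds.

\end{document}
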